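\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[The Hurwitz problem in higher degree]
{A polynomial gap between the real and complex Hurwitz problems in higher degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11E76; Secondary 11E25, 12D15, 15A69}
\keywords{composition formulae; Hurwitz problem; sums of powers; formally real fields; resultants}

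\begin{abstract}
We prove that, in every even degree $d\geqslant4$, the exponent of growth in the Hurwitz problem depends on the base field. Consider a product of $k$ sums of $n$ $d$-th powers, written as a sum of $d$-th powers of multilinear forms. Over a formally real field, $n^k$ summands are needed. Over any other field of characteristic $0$ or greater than $d$, the least number of summands is $n^{\Theta(\sqrt k)}$ for large $n$. For two factors, the bilinear forms must span a space of dimension $n^2$ in the first case, while dimension $O(n^{1.71})$ suffices in the second. For squares over non-real fields we obtain the exact exponent $\sqrt k$. The construction is a residue identity for a product of resultants.
\end{abstract}

\maketitle

\section{Introduction}

Zhang and Zhu~\cite{ZZ} recently found a sum-of-squares formula which exists over $\C$ and has no real counterpart of the same size. This raises the question of how large the influence of the field can be, and in particular whether it can change the order of growth. We show that it does so for sums of fourth and higher even powers.

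\subsection{Hurwitz problem in degree $d$}

Fix integers $d,k\geqslant2$. Throughout, $F$ is a field of characteristic $0$ or greater than $d$. Put $f_d(x)=x_1^d+\cdots+x_n^d$. A \emph{formula of degree $d$ with $k$ factors} over $F$ is a polynomial identity
\begin{equation}\label{eq:def}
 f_d(x^{(1)})\cdots f_d(x^{(k)})=z_1^d+\cdots+z_N^d,
\end{equation}
where each $z_\alpha$ is \emph{multilinear} over $F$, that is, linear in each of the vectors $x^{(1)},\ldots,x^{(k)}$. We call $N$ the \emph{length} of the formula, and the dimension of the span of the $z_\alpha$ its \emph{rank}. Let $N_F(d,k;n)$ and $R_F(d,k;n)$ be the least possible length and rank. Multiplying out gives
\[
 R_F(d,k;n)\leqslant N_F(d,k;n)\leqslant n^k .
\]
Asymptotic notation refers to $n\to\infty$ with $d$, $k$ and $F$ fixed.

The case $d=k=2$ is the problem of Hurwitz~\cite{Hurwitz}; see Shapiro's monograph~\cite{Shapiro} for its history. Over $\R$ or $\C$ the least length and the least rank then coincide, by diagonalisation, so both quantities extend the classical one. The Hurwitz--Radon formulae give length $O(n^2/\log n)$. Over $\C$, Hrube\v s~\cite{Hrubes} lowered this to $O(n^{1.62})$, and the bound $n^{\sqrt2+o(1)}$ is proved by Gaspers~\cite[Theorem~35]{Gaspers}. Lower bounds are tied to non-commutative circuit complexity~\cite{HWY}. They have become accessible through the Euclidean pricing theorem of OpenAI; see Raz~\cite{Raz}, who also reports its application to sums of squares by Liu and by Sra.

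In higher degree, Becker conjectured that a product of sums of $r$ and of $s$ $d$-th powers always needs $rs$ summands, even if these are powers of rational functions. Huang, Liu, Lu and Tang~\cite{HLLT} showed that this fails in general, by finite-difference constructions whose summands are non-homogeneous. They proved it for polynomial summands of even degree $d\geqslant4$ over formally real fields, and pointed out that bilinear summands lead to a separate problem, to which their constructions do not apply.

\subsection{Dependence of the exponent on the field}

The difference between $\R$ and $\C$ found in~\cite{ZZ} is a difference of at least three squares at $n=12$. In higher degree some further differences are elementary. For instance, $x_1^d+x_2^d$ splits into linear factors over $\C$, whence $N_\C(d,k;2)\leqslant2^{d-1}$ for every $k$. Applied to blocks of variables, this saves a factor which is bounded in $n$. Our main result saves a power of $n$.

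\begin{theorem}\label{thm:main}
Let $d,k\geqslant2$.
\begin{enumerate}
\item[(i)] Suppose that $-1$ is a sum of $d$-th powers in $F$. Then
\[
 n^{\sqrt{k/2}-o(1)}\leqslant N_F(d,k;n)\leqslant n^{(d-1)\sqrt{dk/2}+o(1)},
\]
and for $d=2$ one has $N_F(2,k;n)=n^{\sqrt k+o(1)}$. If $d$ is even, then also
\[
 R_F(d,2;n)\leqslant n^{1+1/\sqrt2+o(1)}.
\]
\item[(ii)] Suppose that $F$ is formally real and that $d\geqslant4$ is even. Then
\[
 R_F(d,k;n)=N_F(d,k;n)=n^k\qquad\text{for all }n.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:length} and~\ref{lem:rank} write the left-hand side of \eqref{eq:def} as a sum of products of $d$ multilinear forms over a fixed finite extension of $F$. Proposition~\ref{prop:descent} converts these expressions into formulae over $F$, and the two upper bounds in (i) follow. The lower bounds are Lemma~\ref{lem:lower}. Part (ii) is Lemma~\ref{lem:real}.
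\end{proof}

Only the lower bounds in (i) use the pricing theorem. The upper bounds and part (ii), and hence all the separations below, are independent of it. The case $d=k=2$ is not claimed as new, and for two factors the length statement in (ii) is contained in~\cite[Theorem~4.1]{HLLT}.

By a theorem of Joly~\cite{Joly}, if $-1$ is a sum of squares in a field, then it is a sum of $d$-th powers for every $d$. Thus, for even $d\geqslant4$, the two parts of Theorem~\ref{thm:main} cover all the fields under consideration.

\begin{corollary}\label{cor:dichotomy}
For even $d\geqslant4$, the following are equivalent:
\begin{enumerate}
\item[(a)] $F$ is formally real;
\item[(b)] $R_F(d,2;n)=n^{2-o(1)}$;
\item[(c)] $N_F(d,k;n)=n^{k-o(1)}$ for every $k\geqslant 2$.
\end{enumerate}
Moreover, for every $c>0$ there is a $k$ such that
\[
 N_\R(d,k;n)\geqslant N_{\Q(i)}(d,k;n)^{c}\qquad\text{for all large }n.
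\]
\end{corollary}

\subsection{Consequences and outlook}

Corollary~\ref{cor:dichotomy} rules out any polynomial bound for real lengths in terms of complex lengths that is uniform in the number of factors. The obstruction over $\R$ is one of sign. By Proposition~\ref{prop:descent}, both upper bounds hold over $\Q$ if the summands may be subtracted as well as added. For two factors, Proposition~\ref{prop:convex} shows that convexity of the target form already forces rank $n^2$.

The construction attaches to a form a presentation with a certain \emph{level} $W$. A sum of $n$ powers has a presentation of level $O(\log^2n)$, levels add under multiplication, and a presentation of level $W$ expands into $e^{O(\sqrt W)}$ products. These three facts produce the exponent $\sqrt k$. Additivity is proved by rotating $d$ clusters of points on the projective line past $d$ others and summing the residues at the collisions. This follows the pattern of the contour argument behind the Borcherds identity for free-field vertex algebras~\cite{Kac}, although no vertex algebra is needed in the proof.

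We do not settle two neighbouring questions. The first is whether the real and complex exponents differ in degree $2$, where part (ii) has no analogue. The second is whether the \emph{length}, and not only the rank, admits a polynomial saving for two factors of even degree $d\geqslant4$. For $d=4$, our bound on the length is below $n^k$ once $k\geqslant19$.

\subsection{Organisation}

Section~\ref{sec:reductions} replaces powers by products and $f_d$ by a trace. Section~\ref{sec:construction} introduces presentations, proves the multiplication rule, and deduces the upper bounds. Section~\ref{sec:lower} contains the lower bounds.

\section{Two reductions}\label{sec:reductions}

It will be enough to work with products, and over a finite extension of $F$.

\begin{proposition}\label{prop:descent}
Let $K/F$ be a finite extension. Suppose that a polynomial $f$ over $F$ is a sum of $M$ products of $d$ multilinear forms over $K$, all lying in a $K$-space of dimension $\rho$. Then
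\[
 f=\pm z_1^d\pm\cdots\pm z_N^d,\qquad N\leqslant CM,
\]
where the $z_\alpha$ are multilinear over $F$ and span a space of dimension at most $C\rho$. If $-1$ is a sum of $d$-th powers in $F$, all signs may be taken positive. The constant $C$ depends only on $d$, $F$ and $K$.
\end{proposition}

\begin{proof}
Choose an $F$-basis of $K$ containing $1$. The coordinates of the given forms in this basis are multilinear forms over $F$, spanning a space $Z$ of dimension at most $[K:F]\rho$. Taking the coordinate of $1$ expresses $f$ as an $F$-linear combination of at most $[K:F]^dM$ products of $d$ elements of $Z$. The polarisation identity
\[
 2^d\,d!\;\ell_1\cdots\ell_d
 =\sum_{\sigma\in\{\pm1\}^d}\sigma_1\cdots\sigma_d\,
 (\sigma_1\ell_1+\cdots+\sigma_d\ell_d)^d
\]
turns each product into a combination of $2^d$ powers of elements of $Z$. Finally,
\[
 \sum_{j=0}^{d-1}(-1)^{d-1-j}\binom{d-1}{j}(t+j)^d=d!\,t+\frac{(d-1)\,d!}{2},
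\]
so every element of $F$ is a signed sum of $2^{d-1}$ $d$-th powers. This absorbs the coefficients. A fixed expression of $-1$ as a sum of $d$-th powers removes the signs.
\end{proof}

The next lemma is the Ruzsa--Szemer\'edi construction~\cite{RS} for cycles, based on Behrend's sets~\cite{Behrend}.

\begin{lemma}\label{lem:trace}
There are $m\times m$ matrices $X_0(x),\ldots,X_{d-1}(x)$, with $m\leqslant n^{1/2+o(1)}$ and entries in $\{0,x_1,\ldots,x_n\}$, such that
\[
 f_d(x)=\tr\bigl(X_0(x)\cdots X_{d-1}(x)\bigr).
\]
\end{lemma}

\begin{proof}
There is a set $S\subset\{1,\ldots,M\}$ of size $M^{1-o(1)}$ in which
\begin{equation}\label{eq:behrend}
 b_0+\cdots+b_{d-2}=(d-1)b_{d-1}
\end{equation}
forces all the $b_i$ to be equal. Indeed, among the integers with $t$ digits in base $dD$, all digits being less than $D$, at least $D^{t-2}/t$ have the same sum of squared digits. For these, \eqref{eq:behrend} holds digit by digit, and strict convexity of the Euclidean ball gives equality of the $b_i$. Add $1$ to each of them, take $D=\lfloor M^{1/t}/d\rfloor$, and let $t$ grow slowly with $M$.

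Take variables $x_{a,b}$ with $1\leqslant a\leqslant M$ and $b\in S$, and put $m=dM$. For $i\leqslant d-2$, place $x_{a,b}$ in position $(a+ib,\,a+(i+1)b)$ of $X_i$. Place it in position $(a+(d-1)b,\,a)$ of $X_{d-1}$. No position is used twice, and all other entries are zero. A non-zero term of the trace is a closed walk whose steps satisfy \eqref{eq:behrend}. The walk therefore uses a single pair $(a,b)$, and the trace is $\sum x_{a,b}^d$. Choose $M=n^{1/2+o(1)}$ with $M|S|\geqslant n$, and set the surplus variables equal to zero.
\end{proof}

\section{Short formulae from resultants}\label{sec:construction}

Let $K$ be a finite extension of $F$ containing $\sqrt{-1}$ and a primitive $d$-th root of unity $\zeta$.

\subsection{Presentations}

A \emph{coloured set} is a finite set $A$ with a map $A\to\Z/d\Z$. We write $a\sim b$ when $a$ and $b$ have the same colour. Put
\[
 \OO_A=K[[\,u_a-1:a\in A\,]],
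\]
and let $\mm$ denote the maximal ideal of whichever power series ring is in use. A linear map $L$ from $\OO_A$ to a $K$-space has \emph{order at most $H$} if it vanishes on $\mm^{H+1}$. If $L$ on $\OO_A$ and $L'$ on $\OO_B$ have orders at most $H$ and $H'$, then $L\otimes L'$, defined on monomials in the local coordinates, is a map on $\OO_{A\sqcup B}$ of order at most $H+H'$.

Take $d$ \emph{clusters} of variables $u_i=(u_{i,a})_{a\in A}$, with $i=0,\ldots,d-1$ read modulo $d$, and define the product of resultants
\begin{equation}\label{eq:Delta}
 \Delta_A(u_0,\ldots,u_{d-1})
 =\prod_{0\leqslant i<j<d}\ \prod_{\substack{(a,b)\in A\times A\\ a\sim b}}
 \bigl(\zeta^iu_{i,a}-\zeta^ju_{j,b}\bigr).
\end{equation}
It is symmetric in the variables of any one colour in any one cluster.

Let $V$ be the $K$-space of multilinear forms in some of the vectors $x^{(j)}$. Let $L_0,\ldots,L_{d-1}\colon\OO_A\to V$ have orders at most $H_0,\ldots,H_{d-1}\geqslant0$. They define a linear map $L_0\cdots L_{d-1}$ on power series in all $d$ clusters by
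\[
 \phi_0(u_0)\cdots\phi_{d-1}(u_{d-1})\longmapsto L_0(\phi_0)\cdots L_{d-1}(\phi_{d-1}),
\]
the product on the right being taken in the polynomial ring. If
\[
 f=(L_0\cdots L_{d-1})(\Delta_A)
 \qquad\text{and}\qquad H_0+\cdots+H_{d-1}\leqslant W,
\]
we say that $f$ has a \emph{presentation of level $W$ on $A$}.

\begin{lemma}\label{lem:count}
A polynomial with a presentation of level $W$ is a sum of at most
\[
 \exp\bigl(\pi(d-1)\sqrt{2W/3}\,\bigr)
\]
products of $d$ elements of $V$.
\end{lemma}

\begin{proof}
Choose $j$ with $H_j$ maximal, so that $\sum_{i\ne j}H_i\leqslant(d-1)W/d$. For a $d$-tuple of partitions $\lambda$, let $m_\lambda$ be the corresponding product of monomial symmetric polynomials, one for each colour. By symmetry,
\[
 \Delta_A=\sum_{(\lambda_i)_{i\ne j}}\phi_{(\lambda_i)}(u_j)\prod_{i\ne j}m_{\lambda_i}(u_i-1)
\]
for suitable polynomials $\phi_{(\lambda_i)}$. Each term is sent to a product of $d$ elements of $V$, which vanishes unless $|\lambda_i|\leqslant H_i$ for all $i\ne j$. The surviving terms are thus indexed by $c$-tuples of partitions of total size at most $E$, where $c=d(d-1)$ and $E=(d-1)W/d$. For every $t>0$, the number of such tuples is at most
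\[
 e^{tE}\prod_{l\geqslant1}(1-e^{-tl})^{-c}\leqslant\exp\Bigl(tE+\frac{c\pi^2}{6t}\Bigr).
\]
The infimum over $t$ is $\exp(\pi\sqrt{2cE/3})$, and $cE=(d-1)^2W$.
\end{proof}

Let $p(h)$ denote the number of partitions of $h$.

\begin{lemma}\label{lem:base}
Let $X_0,\ldots,X_{d-1}$ be $m\times m$ matrices with entries in $V$, and let $h\geqslant1$ satisfy $p(h)\geqslant m$. Then $\tr(X_0\cdots X_{d-1})$ has a presentation of level $2dh$ on a set of $dh$ elements.
\end{lemma}

\begin{proof}
After padding with zeros, index the rows and columns by the partitions of $h$. Let $A$ have $h$ elements of each colour. Then $\Delta_A=\prod_c\Delta_c$, where $\Delta_c$ involves only the variables of colour $c$.

Fix $c$. Write $s_1,\ldots,s_h$ and $t_1,\ldots,t_h$ for the variables of colour $c$ in the clusters $c$ and $c+1$, respectively, and set all other variables of this colour equal to $1$. The functions
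\[
 \alpha_a=\frac{s_a-1}{s_a-\zeta},\qquad
 \beta_b=\frac{\zeta(t_b-1)}{1-\zeta t_b}
\]
are local coordinates at $1$, and
\[
 1+\alpha_a\beta_b=\frac{(1-\zeta)(s_a-\zeta t_b)}{(s_a-\zeta)(1-\zeta t_b)}.
\]
Every factor of \eqref{eq:Delta} is a unit, because $\zeta^i\ne\zeta^j$. Hence $\Delta_c$ specialises to
\begin{equation}\label{eq:cauchy}
 U(s)\,U'(t)\prod_{a,b=1}^h(1+\alpha_a\beta_b),
\end{equation}
where $U$ and $U'$ are invertible power series.

For a partition $\lambda$ of $h$, let $\ell_{c,\lambda}(\phi)$ be the coefficient of $\alpha_1^{\lambda_1}\cdots\alpha_h^{\lambda_h}$ in $\phi(s)/U(s)$. This functional has order at most $h$. It sends \eqref{eq:cauchy} to $U'(t)e_\lambda(\beta)$, where $e_\lambda=e_{\lambda_1}e_{\lambda_2}\cdots$ is a product of elementary symmetric polynomials. The $e_\lambda(\beta)$ are homogeneous of degree $h$ and linearly independent over any field. There are therefore functionals $\ell'_{c,\mu}$ of order at most $h$ with $\ell'_{c,\mu}(U'e_\lambda)=\delta_{\lambda\mu}$.

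On cluster $i$, define
\[
 L_i=\sum_{\mu,\lambda}(X_i)_{\mu\lambda}\;\ell'_{i-1,\mu}\otimes\ell_{i,\lambda}\otimes\mathrm{ev}.
\]
Here the first two functionals act on the colours $i-1$ and $i$, and $\mathrm{ev}$ sets the remaining variables equal to $1$. Each $L_i$ has order at most $2h$. The factor $\Delta_c$ contributes the Kronecker delta identifying the column index of $X_c$ with the row index of $X_{c+1}$. Thus $(L_0\cdots L_{d-1})(\Delta_A)$ is the required trace.
\end{proof}

\subsection{The multiplication rule}

The following proposition is the main step.

\begin{proposition}\label{prop:mult}
Let $f$ and $f'$ be polynomials in disjoint collections of the vectors $x^{(j)}$, with presentations of levels $W$ and $W'$ on $A$ and $B$. Then $ff'$ is a sum of at most $d\,(d|A||B|+1)^{d-1}$ polynomials, each having a presentation of level $W+W'$ on $A\sqcup B$.
\end{proposition}

\begin{proof}
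Let the presentations be given by maps $L_i$ and $L'_i$, of orders at most $H_i$ and $H'_i$, acting on clusters $u_i$ and $v_i$. Let $\mathcal L$ be the product of all $2d$ maps, so that
\[
 ff'=\mathcal L\bigl(\Delta_A(u)\Delta_B(v)\bigr).
\]
In this proof, products over $a\sim b$ run over the pairs $(a,b)\in A\times B$ of equal colour, and $q\leqslant|A||B|$ is the number of these pairs. Put
\[
 Q(t;u,v)=\prod_{i,j=0}^{d-1}\ \prod_{a\sim b}
 \Bigl(1-t\,\zeta^{j-i}\frac{v_{j,b}}{u_{i,a}}\Bigr),
 \qquad
 \omega(u,v)=\frac{Q(t;u,v)}{(1-t^d)^{dq+1}}\,\frac{\mathrm dt}{t}.
\]
As a polynomial in $t$, $Q$ has degree $d^2q$ and constant term $1$. Hence $\omega$ is regular at infinity and has residue $1$ at $0$. The residue theorem, applied to each coefficient in $u$ and $v$, gives
\[
 1=-\sum_{s=0}^{d-1}\Res_{t=\zeta^s}\omega(u,v).
\]

Let $v^{(s)}$ be the cyclic shift with $v^{(s)}_j=v_{j-s}$. Then $Q(\zeta^st;u,v)=Q(t;u,v^{(s)})$. The shift permutes the factors of \eqref{eq:Delta} up to non-zero constants, so $\Delta_B(v^{(s)})$ is a non-zero constant multiple of $\Delta_B(v)$. Consequently
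\begin{equation}\label{eq:residues}
 \Delta_A(u)\Delta_B(v)
 =\sum_{s=0}^{d-1}c_s\Res_{t=1}\Delta_A(u)\,\Delta_B(v^{(s)})\,\omega(u,v^{(s)})
\end{equation}
with $c_s\in K$. We apply $\mathcal L$ to the term $s=0$. The other terms are treated in the same way, with $L'_{i-s}$ in place of $L'_i$.

Merge $u_i$ and $tv_i$ into one cluster indexed by $A\sqcup B$. By \eqref{eq:Delta},
\[
 \Delta_{A\sqcup B}\bigl((u_i,tv_i)_i\bigr)
 =\pm t^{\deg\Delta_B}\,\Delta_A(u)\Delta_B(v)
 \prod_{i\ne j}\ \prod_{a\sim b}\bigl(\zeta^iu_{i,a}-t\zeta^jv_{j,b}\bigr).
\]
Up to a constant and a monomial in $u$, the last product consists of the factors of $Q$ with $i\ne j$. Therefore, for some $c\in K$,
\begin{equation}\label{eq:merge}
 \Delta_A(u)\Delta_B(v)\,Q(t;u,v)
 =c\,t^{-\deg\Delta_B}\,\Delta_{A\sqcup B}\bigl((u_i,tv_i)_i\bigr)\prod_{i=0}^{d-1}g_i,
\end{equation}
where
\[
 g_i=\prod_{a\sim b}u_{i,a}^{-d}\,(u_{i,a}-tv_{i,b}).
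\]

Now put $t=1+\varepsilon$. Each factor $u_{i,a}-tv_{i,b}$ vanishes at $u_{i,a}=v_{i,b}=t=1$, so
\begin{equation}\label{eq:vanishing}
 g_i\in\mm^q\subset K[[\,u_i-1,\ v_i-1,\ \varepsilon\,]].
\end{equation}
Since $d\ne0$ in $K$, the polynomial $1-t^d$ is $\varepsilon$ times a unit of $K[[\varepsilon]]$. We absorb all constants and all units of $K[[\varepsilon]]$ into $g_0$, which preserves \eqref{eq:vanishing}. By \eqref{eq:merge}, the term $s=0$ of \eqref{eq:residues} is then
\begin{equation}\label{eq:coefficient}
 [\varepsilon^{dq}]\ \Delta_{A\sqcup B}\bigl((u_i,tv_i)_i\bigr)\prod_{i=0}^{d-1}g_i,
\end{equation}
where $[\varepsilon^e]$ extracts the coefficient of $\varepsilon^e$.

For $e\geqslant0$ and $\phi\in\OO_{A\sqcup B}$, set
\[
 M_{i,e}(\phi)=(L_i\otimes L'_i)\bigl([\varepsilon^e]\,\phi(u_i,tv_i)\,g_i\bigr).
\]
The values of $M_{i,e}$ are multilinear in the union of the two collections of vectors. The polynomial $\Delta_{A\sqcup B}$ is a finite sum of products with one factor for each cluster. Distributing the power of $\varepsilon$ among these factors, we see that $\mathcal L$ sends \eqref{eq:coefficient} to
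\begin{equation}\label{eq:new-presentations}
 \sum_{e_0+\cdots+e_{d-1}=dq}\bigl(M_{0,e_0}\cdots M_{d-1,e_{d-1}}\bigr)(\Delta_{A\sqcup B}).
\end{equation}
This sum has at most $(dq+1)^{d-1}$ terms.

It remains to bound their levels. If $\phi\in\mm^r$, then \eqref{eq:vanishing} shows that $[\varepsilon^e]\,\phi(u_i,tv_i)g_i$ has no terms of degree less than $r+q-e$. It is killed by $L_i\otimes L'_i$ when $r+q-e>H_i+H'_i$. Thus $M_{i,e}$ has order at most $H_i+H'_i+e-q$, and is zero if this number is negative. In a non-zero term of \eqref{eq:new-presentations}, these bounds are non-negative and add up to
\[
 \sum_{i=0}^{d-1}(H_i+H'_i+e_i-q)=\sum_{i=0}^{d-1}(H_i+H'_i)\leqslant W+W'.\qedhere
\]
\end{proof}

\subsection{Length and rank}

\begin{lemma}\label{lem:length}
Over $K$, the polynomial $f_d(x^{(1)})\cdots f_d(x^{(k)})$ is a sum of at most $n^{(d-1)\sqrt{dk/2}+o(1)}$ products of $d$ multilinear forms.
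\end{lemma}

\begin{proof}
Take $m$ from Lemma~\ref{lem:trace}, and let $h\geqslant1$ be least with $p(h)\geqslant m$. The Hardy--Ramanujan estimate $\log p(h)\sim\pi\sqrt{2h/3}$~\cite{HR} gives
\[
 \pi\sqrt{2h/3}\leqslant\bigl(\tfrac12+o(1)\bigr)\log n.
\]
By Lemma~\ref{lem:base}, each factor has a presentation of level $2dh$ on $dh$ elements. After $k-1$ rounds of Proposition~\ref{prop:mult}, the product is a sum of $(2h)^{O(1)}=n^{o(1)}$ polynomials with presentations of level $2dkh$. By Lemma~\ref{lem:count}, each of these is a sum of at most
\[
 \exp\bigl((d-1)\sqrt{2dk}\cdot\pi\sqrt{2h/3}\,\bigr)\leqslant n^{(d-1)\sqrt{dk/2}+o(1)}
\]
products.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $d$ be even. Over $K$, the polynomial $f_d(x)f_d(y)$ is a sum of products of $d$ bilinear forms, all taken from a space of dimension at most $n^{1+1/\sqrt2+o(1)}$.
\end{lemma}

\begin{proof}
Let $m$ and the $X_i$ be as in Lemma~\ref{lem:trace}, and let $\xi,\xi',\eta,\eta'$ be vectors of $m$ variables. As $\sqrt{-1}\in K$, the dot product $\xi\cdot\xi'$ is a sum of $2m$ squares of linear forms. By Lemma~\ref{lem:length} in degree $2$ with two factors, $(\xi\cdot\xi')(\eta\cdot\eta')$ is a sum of at most $n^{1/\sqrt2+o(1)}$ products of two forms bilinear in $(\xi,\xi')$ and $(\eta,\eta')$. Split each of these forms into its four blocks. This gives a set $\mathcal B$ of at most $n^{1/\sqrt2+o(1)}$ bilinear forms on $K^m\times K^m$ such that $(\xi\cdot\xi')(\eta\cdot\eta')$ is a quadratic form in
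\[
 b(\xi,\eta),\quad b(\xi,\eta'),\quad b(\xi',\eta),\quad b(\xi',\eta')\qquad(b\in\mathcal B).
\]

Let $Z$ be spanned by all $b(\xi,\eta)$, where $b\in\mathcal B$, $\xi$ is a row or column of some $X_i(x)$, and $\eta$ is a row or column of some $X_j(y)$. Then
\[
 \dim Z\leqslant(2dm)^2|\mathcal B|\leqslant n^{1+1/\sqrt2+o(1)}.
\]
For $0\leqslant l<d/2$, every entry of the Kronecker product
\[
 Y_l=\bigl(X_{2l}(x)X_{2l+1}(x)\bigr)\otimes\bigl(X_{2l}(y)X_{2l+1}(y)\bigr)
\]
is a product of two dot products of such vectors, and hence a quadratic form in elements of $Z$. The lemma follows from $f_d(x)f_d(y)=\tr(Y_0\cdots Y_{d/2-1})$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{Formally real fields}

The following argument is of the same kind as the classical proof that isometries of $\ell_p$-spaces, $p\ne2$, preserve disjointness of supports.

\begin{lemma}\label{lem:real}
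If $F$ is formally real and $d\geqslant4$ is even, then every formula \eqref{eq:def} over $F$ has rank $n^k$.
\end{lemma}

\begin{proof}
Write $y=(x^{(2)},\ldots,x^{(k)})$, and substitute $x^{(1)}=\mathbf e_a+t\mathbf e_b$, where $\mathbf e_a\ne\mathbf e_b$ are standard basis vectors. The left-hand side of \eqref{eq:def} has no term in $t^2$, so
\[
 \sum_\alpha z_\alpha(\mathbf e_a,y)^{d-2}\,z_\alpha(\mathbf e_b,y)^2=0.
\]
The summands are squares in the formally real field $F(y)$, so they all vanish. Hence no $z_\alpha$ involves two different coordinates of $x^{(1)}$. The same holds for each $x^{(j)}$, and every $z_\alpha$ is a scalar multiple of a monomial. The $d$-th powers of all $n^k$ multilinear monomials occur on the left of \eqref{eq:def}, so all these monomials occur among the $z_\alpha$.
\end{proof}

For two factors, a sum of even powers can be replaced by any convex form.

\begin{proposition}\label{prop:convex}
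Let $g$ be a convex form of even degree $d\geqslant4$ on $\R^\rho$, and let $B\colon\R^n\times\R^n\to\R^\rho$ be bilinear with $g(B(x,y))=f_d(x)f_d(y)$. Then $\rho\geqslant n^2$.
\end{proposition}

\begin{proof}
Let $T$ be the symmetric $d$-linear form of $g$, with exponents denoting repeated arguments, and put $w_{ab}=B(\mathbf e_a,\mathbf e_b)$. Let $a'\ne a$. The coefficient of $t^2$ at $x=\mathbf e_a+t\mathbf e_{a'}$ shows that $B(\mathbf e_{a'},y)$ is isotropic for $T(B(\mathbf e_a,y)^{d-2},\cdot,\cdot)$. This bilinear form is positive semidefinite by convexity. Hence
\[
 T\bigl(B(\mathbf e_a,y)^{d-2},B(\mathbf e_{a'},y),\cdot\bigr)=0\qquad\text{for all }y.
\]
Take $y=\mathbf e_b+t\mathbf e_{b'}$. The constant term gives $T(w_{ab}^{d-2},w_{a'b},\cdot)=0$. The linear term, evaluated at $w_{ab}$, gives
\[
 T(w_{ab}^{d-1},w_{a'b'})+(d-2)\,T(w_{ab}^{d-2},w_{a'b},w_{ab'})=0.
\]
So $T(w_{ab}^{d-1},w_{a'b'})=0$ whenever $a'\ne a$, and by symmetry whenever $b'\ne b$. Since $T(w_{ab}^d)=1$, the $n^2$ vectors $w_{ab}$ are linearly independent.
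\end{proof}

\subsection{Arbitrary fields}

A \emph{placed tensor} is a tensor over $F$ whose indices have been assigned to points, called sites, of a Euclidean space $\R^D$. A \emph{wire} of dimension $q$ is the $q\times q$ identity matrix, regarded as a tensor with two indices. We use OpenAI's Euclidean pricing theorem in the form stated by Raz.

\begin{proposition}[{\cite[Theorems~1 and~2]{Raz}}]\label{prop:pricing}
For every field $F$ and every $D\geqslant1$, there is a function $\mathsf H$ on placed tensors, with $\mathsf H(0)=-\infty$, which has the following properties.
\begin{enumerate}
\item[(a)] It is additive under tensor products, and is unchanged by adjoining a site carrying the trivial factor $1\in F$.
\item[(b)] It does not increase when, at each site, a linear map is applied to the tensor product of the factors at that site.
\item[(c)] Its value on a wire of dimension $q$ between $a$ and $b$ is $\|a-b\|\log_2q$.
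\item[(d)] For tensors of the same format and placement,
\[
 \mathsf H(T_1+\cdots+T_M)\leqslant\max_l\mathsf H(T_l)+\delta\log_2M,
\]
where $\delta$ depends only on the set of sites.
\end{enumerate}
\end{proposition}

The use of two auxiliary sites below follows~\cite[Lemma~5.2]{Raz}.

\begin{lemma}\label{lem:lower}
One has $N_F(d,k;n)\geqslant n^{\sqrt{k/2}-o(1)}$ and $N_F(2,k;n)\geqslant n^{\sqrt k-o(1)}$.
\end{lemma}

\begin{proof}
In a formula \eqref{eq:def} of length $N$, substitute $x^{(j)}=\mathbf 1+\xi^{(j)}+\eta^{(j)}$, where $\mathbf 1=(1,\ldots,1)$. Take the part which is linear in each $\xi^{(j)}$ and each $\eta^{(j)}$. We obtain
\begin{equation}\label{eq:pieces}
 \bigl(d(d-1)\bigr)^k\prod_{j=1}^k\xi^{(j)}\cdot\eta^{(j)}=\sum_\tau T_\tau .
\end{equation}
Here $\tau$ assigns, for each $j$, the vectors $\xi^{(j)}$ and $\eta^{(j)}$ to two distinct factors of $z_\alpha^d$. The tensor $T_\tau$ is the sum over $\alpha$ of the resulting products, all unassigned arguments being $\mathbf 1$. Place $\xi^{(j)}$ at $\mathbf e_j\in\R^k$ and $\eta^{(j)}$ at $-\mathbf e_j$. The left-hand side of \eqref{eq:pieces} is a non-zero multiple of a product of $k$ wires, and $\mathsf H$ takes the value $2k\log_2n$ on it.

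Fix $\tau$. Divide the $d$ factors into two groups so that $\xi^{(j)}$ and $\eta^{(j)}$ are separated for $k'\geqslant k/2$ values of $j$. A uniformly random division separates $k/2$ pairs on average, so this is possible; for $d=2$ we may take $k'=k$. Let $J$ and $J'$ be the corresponding sets of sites. The tensor $T_\tau$ has matrix rank at most $N$ across $J\mid J'$, and there is a unit vector $\mathbf w$ with
\[
 \sum_{a\in J}a=\sqrt{k'}\,\mathbf w=-\sum_{a\in J'}a .
\]
For $0<t<1$, join the sites of $J$ to $t\mathbf w$ and those of $J'$ to $-t\mathbf w$ by wires of dimension $n$. Join $t\mathbf w$ to $-t\mathbf w$ by a wire of dimension $N$. A rank factorisation of $T_\tau$ supplies linear functionals at $\pm t\mathbf w$ which turn this product of wires into $T_\tau$. For a unit vector $a$ we have $\|a\mp t\mathbf w\|\leqslant1\mp t\langle a,\mathbf w\rangle+t^2/2$. Hence (a)--(c) give
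\[
 \mathsf H(T_\tau)\leqslant\bigl(2k-2t\sqrt{k'}+kt^2\bigr)\log_2n+2t\log_2N .
\]

The number of terms in \eqref{eq:pieces} is independent of $n$. By (d), some $\tau$ satisfies $\mathsf H(T_\tau)\geqslant2k\log_2n-O(1)$, and for this $\tau$ we get
\[
 \log_2N\geqslant\Bigl(\sqrt{k'}-\frac{kt}{2}\Bigr)\log_2n-O(1/t).
\]
The choice $t=(\log_2n)^{-1/2}$ proves both bounds.
\end{proof}

\end{document}
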